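\documentclass[11pt,letterpaper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{The small subgraph problem for stochastic Kronecker graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stochastic Kronecker graph has vertex set $\Z_q^n$, and its edges appear independently with probabilities given by the $n$-th Kronecker power of a fixed symmetric matrix $P$ with entries in $(0,1)$. Thresholds for subgraphs were known for stars and, under a symmetry assumption, for trees and cycles. For every graph $G$ and every $P$ we decide whether $G$ a.a.s.\ appears. We also determine its threshold function up to a constant factor and the number of its copies up to a factor bounded in probability, and we characterize when this number is concentrated. The answers differ from those for the binomial random graph. A graph can be a.a.s.\ absent although all of its subgraphs have exponentially many copies in expectation. Far above the threshold, the number of copies can be exponentially smaller than its mean and have a stable limit law.
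\end{abstract}
MSC Primary: 05C80

\section{Introduction}

The stochastic Kronecker graph was proposed by Leskovec, Chakrabarti, Kleinberg and Faloutsos \cite{LCKF} as a model that describes a large network by a few parameters. Fix $q\ge2$ and a symmetric matrix $P=(P_{i,j})_{i,j\in\Z_q}$ with entries in $(0,1)$. The graph $K(n,P)$ has vertex set $\Z_q^n$, and distinct vertices $u,v$ are joined with probability
\[p_{u,v}=\prod_{i=1}^nP_{u_i,v_i},\]
independently for all pairs. For $q=2$ we write $\alpha=P_{1,1}$, $\beta=P_{0,1}$ and $\gamma=P_{0,0}$. A constant matrix gives the binomial random graph.

Much is known about the global structure of $K(n,P)$. Connectivity and the giant component were studied by Mahdian and Xu \cite{MX}, Horn and Radcliffe \cite{HR}, and Radcliffe and Young \cite{RY}. For $q=2$, once the graph is connected it has bounded diameter \cite{MX,LT} and a perfect matching \cite{Ban}.

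Less is known about small subgraphs, although their counts are used to fit the model to data \cite{GO}. For the binomial random graph the problem goes back to Erd\H os and R\'enyi \cite{ER} and was solved by Bollob\'as \cite{Bol}. There a graph appears as soon as the expected number of copies of each of its subgraphs tends to infinity, and from then on the number of its copies is concentrated around the mean. Kang, Karo\'nski, Koch and Makai \cite{KKKM} took up the problem for $K(n,P)$ with $q=2$. They computed the expected number of copies of any graph. They found the threshold and proved concentration for stars, and for trees and cycles when $\alpha=\gamma$. In all these cases the first moment gives the right answer. We are not aware of a later result for general graphs.

\subsection{Main results}

Throughout, $P$ is fixed, $G$ is a fixed graph with vertex set $V$ and at least one edge, and $X_G$ is the number of labeled copies of $G$ in $K(n,P)$. We write a.a.s.\ for ``with probability tending to one as $n\to\infty$''. For $S\subseteq V$ let $e(S)$ be the number of edges of $G[S]$. For a \emph{labeling} $\sigma\in\Z_q^S$ put
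\[w_S(\sigma)=\prod_{\{a,b\}\in E(G[S])}P_{\sigma_a,\sigma_b},\qquad\text{and let}\qquad B_S=\sum_{\sigma\in\Z_q^S}w_S(\sigma).\]
The number $B_G=B_V$ is the \emph{base value} of \cite{KKKM}, and $\E(X_G)=(1+o(1))B_G^n$.

We need a weighted version of it. Given $m:V\to[0,\infty)$, list the vertices of positive weight as $v_1,\dots,v_l$, with weights $m_1\ge\dots\ge m_l$. Set $Z_l=1$ and, for $j=l,\dots,1$,
\[Z_{j-1}(\sigma_1,\dots,\sigma_{j-1})=\Bigg(\sum_{\sigma_j\in\Z_q}Z_j(\sigma_1,\dots,\sigma_j)^{1/m_j}\prod_{\substack{i<j\\ \{v_i,v_j\}\in E(G)}}P_{\sigma_i,\sigma_j}\Bigg)^{m_j}.\]
Let $B_G(m)=Z_0$. If $m$ is the indicator function of $S$, then $B_G(m)=B_S$, so general weights may be thought of as fractional subgraphs. Define
\[B_G^*=\min\{B_G(m):\max_vm(v)=1\},\qquad \widehat B_G=\min\{B_G(m):\min_v m(v)\ge1\}.\]
We will see that ties in the ordering do not matter and that both minima exist. The first of them governs the appearance of $G$.

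\begin{theorem}\label{appear}
If $B_G^*>1$, then a.a.s.\ $X_G>0$. If $B_G^*<1$, then a.a.s.\ $X_G=0$. If $B_G^*=1$, then $\limsup\Pp(X_G>0)<1$, and a.a.s.\ $X_G=0$ unless $B_S=1$ for some nonempty $S\subseteq V$.
\end{theorem}

To locate the transition precisely, let $K(n,P,t)$ be the random graph with edge probabilities $\min\{1,tp_{u,v}\}$. Put
\[h_0=\sqrt n,\qquad h_{j+1}=\log h_j.\]

\begin{theorem}\label{threshold}
Let $B_G^*\ge1$. There are constants $\theta\in(0,1]$, $k\ge1$ and $s_1,\dots,s_k$ such that
\[t_G=\theta^n\,h_0^{s_1}h_1^{s_2}\cdots h_{k-1}^{s_k}\]
is a threshold function for $G$. That is, the probability that $K(n,P,t)$ contains $G$ tends to $0$ if $t/t_G\to0$ and to $1$ if $t/t_G\to\infty$.
\end{theorem}

For constant $P$ this is the theorem of Bollob\'as. The number of copies can be found to the same precision.

\begin{theorem}\label{count}
Let $B_G^*>1$. There are constants $k\ge1$ and $a_1,\dots,a_k$ such that
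\[b_n=\widehat B_G^{\,n}\,h_0^{a_1}h_1^{a_2}\cdots h_{k-1}^{a_k}\]
has the following property. For every $\varepsilon>0$ there is a $C$ such that, for large $n$,
\[\Pp(b_n/C\le X_G\le Cb_n)\ge1-\varepsilon.\]
\end{theorem}

In both theorems the exponents are computed by a finite sequence of linear programs, given in Section~\ref{sec:scales}.

We turn to concentration. For a probability distribution $\mu$ on $\Z_q^V$ let $\mu_S$ be its marginal on $S$, and let
\[\varphi_\mu(S)=H(\mu_S)+\E_\mu(\log w_S),\]
where $H$ is the entropy in natural units. Let $\mu^0=w_V/B_G$ and let $\delta_G$ be the minimum of $\varphi_{\mu^0}(S)$ over all nonempty $S\subseteq V$.

\begin{theorem}\label{conc}
Let $B_G^*>1$.
\begin{enumerate}
\item[(i)] If $\delta_G>0$, then $X_G/B_G^n\to1$ in probability.
\item[(ii)] If $\delta_G=0$, then $X_G/B_G^n\to\zeta$ in probability for a constant $\zeta\in(0,1/2]$.
\item[(iii)] If $\delta_G<0$, then $\widehat B_G<B_G$, and there is no sequence of numbers $x_n$ such that $X_G/x_n\to1$ in probability.
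\end{enumerate}
\end{theorem}

Call $\mu$ \emph{feasible} if $\varphi_\mu(S)\ge0$ for all $S$. If feasible distributions exist, then by strict concavity exactly one of them maximizes $\varphi_\mu(V)$. We call it \emph{optimal}, and we call a nonempty set $S$ \emph{tight} if $\varphi_\mu(S)=0$ for the optimal $\mu$. The loss of concentration in (iii) is caused by the tight sets.

\begin{theorem}\label{stable}
Let $B_G^*>1$ and $\delta_G<0$, and let $\mu$ be optimal. Suppose that there is only one tight set $S$, and that the values of $\log(\mu_S/w_S)$ do not lie in an arithmetic progression. Then, for some $\lambda>0$,
\[\frac{X_G}{\widehat B_G^{\,n}\,n^{-(1+\lambda)/2}}\]
converges in distribution to a positive stable law of index $1/(1+\lambda)$.
\end{theorem}

For sufficiently symmetric graphs only case (i) occurs. The following corollary contains the theorems of \cite{KKKM} on stars and cycles, the latter without the assumption $\alpha=\gamma$. It also covers all complete and complete bipartite graphs.

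\begin{corollary}\label{trans}
Let $G$ be vertex-transitive or edge-transitive, with no isolated vertices. If $B_G<1$, then a.a.s.\ $X_G=0$. If $B_G>1$, then $X_G/B_G^n\to1$ in probability.
\end{corollary}

The new phenomena occur already for $q=2$ and for the \emph{book} $G_d$, which consists of $d$ triangles on a common edge. Put
\[\Phi(r)=\alpha(\alpha^2+\beta^2)^r+2\beta(\alpha\beta+\beta\gamma)^r+\gamma(\beta^2+\gamma^2)^r.\]

\begin{theorem}\label{books}
\begin{enumerate}
\item[(i)] There is a nonempty open set of parameters $(\alpha,\beta,\gamma)$ for which every nonempty subgraph of $G_6$ has base value larger than $1$, but a.a.s.\ $X_{G_6}=0$.
\item[(ii)] Let $(\alpha,\beta,\gamma)=(0.9,0.6,0.2)$. There are constants $r_0\in(6,7)$ and $r_1\in(7,8)$ such that for every $d\ge8$ the book $G_d$ has threshold function $(\sqrt n/\Phi(r_0)^n)^{1/(1+2r_0)}$, and $X_{G_d}\cdot(\sqrt n/\Phi(r_1)^n)^{d/r_1}$ converges in distribution to a positive stable law of index $r_1/d$.
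\end{enumerate}
\end{theorem}

We do not identify the limit law in the cases of Theorem~\ref{conc}(iii) not covered by Theorem~\ref{stable}. In our examples $k=1$, and we do not know how large $k$ can be.

\subsection{Outline of the proofs}

A map from $V$ to $\Z_q^n$ is a sequence of $n$ labelings, one for each digit. Among maps whose labelings have empirical distribution close to $\mu$, the expected number of copies of $G[S]$ is roughly $\exp(n\varphi_\mu(S))$. Hence $G$ appears when a \emph{single} $\mu$ makes all these exponents positive, whereas the conditions $B_S>1$ allow a different $\mu$ for each $S$. Convex duality and submodularity turn this into Theorem~\ref{appear}.

The main work lies in Theorems~\ref{threshold} and~\ref{count}. Each tight set imposes an upper bound on a linear statistic of the digits. Together these bounds confine some of the statistics to a window of width $\log n$ in place of the natural width $\sqrt n$. This costs a power of $n$, which depends on $S$, and so it strengthens the bounds. The stronger bounds confine some of the statistics to a window of width $\log\log n$, and so on. Each step is a linear program, and the process stops because the dimension drops. A second moment argument in the final window gives a matching lower bound.

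Several ideas come from elsewhere. A maximization under entropy constraints on all subsets, with a dual formula that is a minimum over chains, appears in the nonhierarchical random energy models of Bolthausen and Kistler \cite{BK} and of Kistler and Sebastiani \cite{KS}. Our $\widehat B_G$ is an analogue of their Parisi formula. The regimes in Theorems~\ref{conc} and~\ref{stable} parallel those of the random energy model \cite{BKL,Kab}. Entropy maximization was used for homomorphism counts by Szegedy \cite{Sze}, and other optimization problems govern subgraph counts in scale-free graphs \cite{HLS}. Our second moment lemma is phrased in terms of spread measures, as in \cite{FKNP} and, for unequal probabilities, \cite{DG}.

\section{Appearance: proof of Theorem~\ref{appear}}

We begin with notation used in all sections. The letters $c,C$ denote positive constants that may change from line to line. For $y:S\to\Z_q^n$ let $y^i\in\Z_q^S$ be the labeling formed by the $i$-th digits. For a function $f$ of labelings put
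\[L_y(f)=\sum_{i=1}^nf(y^i),\qquad\text{and let}\qquad p_S(y)=\prod_{i=1}^nw_S(y^i).\]
We call $y$ \emph{present} if it is injective and maps all edges of $G[S]$ to edges. An injective $y$ is present with probability $p_S(y)$. The restriction of a map $x$ to $S$ is written $x_S$.

Let $\mu$ be \emph{positive}, that is, of full support. Let $Q$ be the law of a map $x:V\to\Z_q^n$ whose labelings $x^i$ are independent with law $\mu$, and let $Q_S$ be the law of $x_S$. The non-injective maps have exponentially small $Q$-probability. With $f_S=\log(\mu_S/w_S)$ we have
\begin{equation}\label{tilt}
p_S(y)=Q_S(y)\,\ee^{-L_y(f_S)},\qquad \E_\mu(f_S)=-\varphi_\mu(S).
\end{equation}
Consequently, for every real $a$,
\begin{equation}\label{first}
\sum_{y:\,L_y(f_S)\ge a}p_S(y)\le\ee^{-a}.
\end{equation}

Harris's inequality \cite{Har} states that decreasing events are positively correlated. In particular, suppose that each map in a family is present with probability at most $1/2$, and that these probabilities sum to at most $a$. Then
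\begin{equation}\label{harris}
\Pp(\text{no map in the family is present})\ge\ee^{-2a}.
\end{equation}

The function $\varphi_\mu(S)$ is continuous and concave in $\mu$. It vanishes at $S=\emptyset$ and is submodular in $S$:
\[\varphi_\mu(S\cup T)+\varphi_\mu(S\cap T)\le\varphi_\mu(S)+\varphi_\mu(T).\]
Indeed, entropy is submodular, and so is $\E_\mu(\log w_S)$ because $P_{i,j}<1$. The integral in the next lemma is the Lov\'asz extension \cite{Lov} of $\varphi_\mu$.

\begin{lemma}\label{variational}
For $m:V\to[0,\infty)$ let $J_\mu(m)=\int_0^\infty\varphi_\mu(\{v:m(v)>r\})\,dr$. Let $\lambda_S\ge0$ for $\emptyset\ne S\subseteq V$.
\begin{enumerate}
\item[(i)] $\log B_G(m)=\max_\mu J_\mu(m)$.
\item[(ii)] If $m(v)=\sum_{S\ni v}\lambda_S$, then $\sum_S\lambda_S\varphi_\mu(S)\ge J_\mu(m)$.
\item[(iii)] If $\lambda_V>0$ and $\mu$ maximizes $\sum_S\lambda_S\varphi_\mu(S)$, then $\mu$ is positive, and $-\sum_S\lambda_Sf_S$ is constant and equal to the maximum.
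\end{enumerate}
\end{lemma}

\begin{proof}
Order $V$ by decreasing weight and put $S_j=\{v_1,\dots,v_j\}$. Then $J_\mu(m)=\sum_jm_j\Delta_j$, where
\[\Delta_j=\varphi_\mu(S_j)-\varphi_\mu(S_{j-1})=H(\sigma_j\mid\sigma_1,\dots,\sigma_{j-1})+\E_\mu\log(w_{S_j}/w_{S_{j-1}}).\]
For positive functions $w,Z$ on $\Z_q$ and $a>0$, Jensen's inequality gives
\[\max_\nu\big(aH(\nu)+a\E_\nu\log w+\E_\nu\log Z\big)=a\log\sum_iw(i)Z(i)^{1/a}.\]
Applying this to the conditional laws of $\sigma_l,\dots,\sigma_1$ in turn proves (i).

By submodularity, adding $v_j$ to a subset of $S_{j-1}$ changes $\varphi_\mu$ by at least $\Delta_j$. Hence $\varphi_\mu(S)\ge\sum_{v_j\in S}\Delta_j$, which gives (ii).

For (iii), suppose that $\mu$ is not positive, and mix it with a proportion $\varepsilon$ of the uniform distribution. This raises $\varphi_\mu(V)$ by at least $c\varepsilon\log(1/\varepsilon)$ for small $\varepsilon$. By concavity it lowers each other term by at most $C\varepsilon$, a contradiction. So the maximum is attained in the interior of the simplex. Differentiating there shows that $\sum_S\lambda_Sf_S$ is constant, and \eqref{tilt} gives its value.
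\end{proof}

Let $\tau=\max_\mu\min_{S\ne\emptyset}\varphi_\mu(S)$. If $\tau\ge0$, let $\Lambda=\varphi_\mu(V)$ for the optimal $\mu$.

\begin{lemma}\label{dual}
The numbers $\tau$ and $\log B_G^*$ are both positive, both zero or both negative. If $\tau>0$, then $\Lambda=\log\widehat B_G$, and there are $\lambda_S\ge0$ with
\begin{equation}\label{lagrange}
\Lambda=\max_\nu\Big(\varphi_\nu(V)+\sum_S\lambda_S\varphi_\nu(S)\Big),
\end{equation}
the maximum being over all distributions $\nu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{variational}(i), $\log B_G(m)$ is continuous and homogeneous of degree one in $m$, and $\tau\le\log B_G^*$. By the minimax theorem, $\tau=\max_\mu\sum_S\lambda_S\varphi_\mu(S)$ for some probability vector $(\lambda_S)$. For the weights $m$ of Lemma~\ref{variational}(ii) we get $\tau\ge(\max_vm(v))\log B_G^*$. Since $\max_vm(v)>0$, the first claim follows.

If $\tau>0$, then the concave program defining $\Lambda$ is strictly feasible, and \eqref{lagrange} is Lagrange duality. Taking $m(v)=1+\sum_{S\ni v}\lambda_S$ gives $\log B_G(m)\le\Lambda$. Conversely, if $m\ge1$ and $\mu$ is optimal, then $J_\mu(m)\ge\varphi_\mu(V)=\Lambda$.
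\end{proof}

The next lemma replaces the comparison of overlapping copies in \cite{KKKM}. It holds for arbitrary positive edge probabilities, with $p_S(y)$ read as the product of the relevant ones. Until Section~\ref{sec:conc} we use it with $U=\emptyset$.

\begin{lemma}\label{spread}
Let $U\subsetneq V$, let $y:U\to\Z_q^n$ be injective, and let $\rho$ be a probability distribution on the injective extensions $x:V\to\Z_q^n$ of $y$. Suppose that its marginals satisfy
\[\rho_T(x_T)\le\kappa\,p_T(x_T)/p_U(y)\qquad\text{for all $x$ and all $U\subsetneq T\subseteq V$}.\]
Let $I_x$ be the indicator that $x$ maps all edges in $E(G)\setminus E(G[U])$ to edges. Then $Y=\sum_x\rho(x)I_x/\E(I_x)$ has mean $1$ and variance at most $C\kappa$, where $C$ depends only on $G$.
\end{lemma}

\begin{proof}
Given $x,x'$, let $T=\{v:x'(v)\in x(V)\}$. If $T=U$, then $I_x$ and $I_{x'}$ are independent. Otherwise every edge required by both is the image under $x'$ of an edge in $E(G[T])\setminus E(G[U])$, so
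\[\frac{\E(I_xI_{x'})}{\E(I_x)\E(I_{x'})}\le\frac{p_U(y)}{p_T(x'_T)}.\]
For fixed $x$ there are boundedly many choices of $T$ and $x'_T$. For each choice, the sum of the right side against $\rho(x')$ is at most $\kappa$. Now sum against $\rho(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{appear}]
Let $B_G^*>1$. By Lemma~\ref{dual} and continuity, some positive $\mu$ has $\varphi_\mu(S)>0$ for all nonempty $S$. With $Q$-probability $1-o(1)$ the map $x$ is injective and $L_x(f_S)\le-\sqrt n$ for all such $S$. Let $\rho$ be $Q$ conditioned on this event. By \eqref{tilt}, Lemma~\ref{spread} applies with $\kappa=2\ee^{-\sqrt n}$, so a.a.s.\ $X_G>0$.

Now let $B_G^*\le1$, and let $m$ attain $B_G^*$. Write $J_\mu(m)=\sum_S\lambda_S\varphi_\mu(S)$. Here $S$ runs over a chain with largest member $T=\{v:m(v)>0\}$, and the $\lambda_S$ are positive with sum $1$. Lemma~\ref{variational}(iii), applied to $G[T]$, gives a positive distribution on $\Z_q^T$ with
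\[\sum_S\lambda_Sf_S=-\log B_G^*.\]
Thus every map $x$ has $L_x(f_S)\ge-n\log B_G^*$ for some $S$ in the chain. By \eqref{first} we get $\Pp(X_G>0)\le|V|(B_G^*)^n$, which settles the case $B_G^*<1$.

Let $B_G^*=1$. Maps $y$ with $L_y(f_S)\ge0$ have $p_S(y)\le Q_S(y)=o(1)$, so \eqref{first} and \eqref{harris} give $\Pp(X_G=0)\ge\ee^{-2|V|}$ for large $n$. Finally suppose that $B_T\ne1$, so that $f_T$ is not identically zero. Fix $K>0$. With probability at least $1-|V|\ee^{-K}$, no $S$ in the chain has a present map $y$ with $L_y(f_S)>K$. In that case every copy $x$ of $G[T]$ has $|L_x(f_T)|\le CK$, because $\sum_S\lambda_Sf_S=0$. The expected number of such copies is at most $\ee^{CK}Q(|L_x(f_T)|\le CK)$. This is $o(1)$ by the law of large numbers or the central limit theorem. Letting $K\to\infty$ finishes the proof.
\end{proof}

\section{Threshold functions and counts: proofs of Theorems~\ref{threshold} and~\ref{count}}\label{sec:scales}

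From now on $\tau\ge0$, the distribution $\mu$ is the optimal one, and $\cA$ is the family of tight sets. Let $\cF$ be the space of functions on $\Z_q^V$ with $\mu$-mean zero, and let $D=\dim\cF$. Let $\cF_S\subseteq\cF$ consist of the functions that depend only on the labels in $S$. We identify the dual space $\cF^*$ with the signed measures on $\Z_q^V$ of total mass zero, and we regard $L_x$ as an element of $\cF^*$.

\begin{lemma}\label{optimal}
The distribution $\mu$ is positive, and every $S\in\cA$ has $e(S)\ge1$ and $f_S\in\cF_S$. Moreover:
\begin{enumerate}
\item[(i)] If $\tau>0$, then some $z_*\in\cF^*$ has $z_*(f_S)\le-1$ for all $S\in\cA$. The function $g=-\Lambda-f_V$ is a nonnegative linear combination of the $f_S$ with $S\in\cA$.
\item[(ii)] If $\tau=0$, then $\cA\neq\emptyset$, and no $z\in\cF^*$ has $z(f_S)<0$ for all $S\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S,T$ be tight. Feasibility and submodularity show that $S\cup T$ is tight and that the submodular inequality for entropy is an equality. So the labels in $S$ and in $T$ are conditionally independent given those in $S\cap T$. It follows that the tight sets with positive marginal are closed under unions. Let $U$ be the largest of them, or $U=\emptyset$ if there is none.

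Mix $\mu$ with a small proportion of the product of $\mu_U$ and the uniform distribution on $\Z_q^{V\setminus U}$. This leaves $\varphi_\mu(S)$ unchanged for $S\subseteq U$. As in Lemma~\ref{variational}(iii), it strictly increases $\varphi_\mu(S)$ whenever $\mu_S$ is not positive. Every tight set is of one of these two kinds, so the mixture is feasible. By optimality, $\mu$ must be positive. A nonempty set without edges then has $\varphi_\mu(S)=H(\mu_S)>0$, and for tight $S$ we have $f_S\in\cF_S$ by \eqref{tilt}.

(i) Let $\nu$ attain $\tau$. Nonnegativity of relative entropy gives $\E_\nu(f_S)\le-\varphi_\nu(S)\le-\tau$, so we may take $z_*=(\nu-\mu)/\tau$. Since $\mu$ is feasible and $\varphi_\mu(V)=\Lambda$, it attains the maximum in \eqref{lagrange}, and $\lambda_S=0$ unless $S$ is tight. Lemma~\ref{variational}(iii) gives $g=\sum_S\lambda_Sf_S$.

(ii) For $S\in\cA$ the derivative of $\varphi_{\mu+\varepsilon z}(S)$ at $\varepsilon=0$ is $-z(f_S)$. If all these derivatives were positive, or if $\cA$ were empty, we would have $\tau>0$.
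\end{proof}

We treat two cases together. In the \emph{counting case}, $\tau>0$ and $g\ne0$. In the \emph{critical case}, $\tau=0$ and we define $g=0$. The remaining case, $\tau>0$ and $g=0$, is left to Section~\ref{sec:conc}.

We use the strict complementarity theorem of Goldman and Tucker \cite{GT} in the following form. If a linear function attains a maximum subject to finitely many linear inequalities, then there is a maximizer at which the function is a combination, with strictly positive coefficients, of the left sides of all the inequalities that hold with equality.

We construct families $\cA=\cA_0\supseteq\cA_1\supseteq\cdots$. Put $W_0=\cF$ and, once $\cA_j$ is known for some $j\ge1$, put $W_j=\operatorname{span}\{f_S:S\in\cA_j\}$. For every $S\subseteq V$ let $r_j(S)=\dim(W_j\cap\cF_S)$ and
\[c_0(S)=0,\qquad c_1(S)=-r_1(S),\qquad c_j(S)=r_{j-1}(S)-r_j(S)\quad(j\ge2).\]
The $j$-th program has variables $z\in\cF^*$ and $s\in\mathbb R$, and constraints
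\begin{equation}\label{LP}
z(f_S)-s\,e(S)\le c_j(S)\qquad(S\in\cA_j).
\end{equation}
In the counting case we fix $s=0$ and maximize $z(g)$. In the critical case we minimize $s$. Let $(z_j,s_j)$ be a strictly complementary optimal solution, and let $\cA_{j+1}$ consist of the sets for which it gives equality in \eqref{LP}. In both cases $\cA_{j+1}\ne\emptyset$, and
\begin{equation}\label{cone}
g=\sum_{S\in\cA_{j+1}}\lambda_S^{(j)}f_S\qquad\text{with all }\lambda_S^{(j)}>0.
\end{equation}

These programs do have optimal solutions. They are feasible, as we may take $z$ to be a large multiple of $z_*$ in the counting case and $s$ large in the critical case. Program $0$ has value $0$ by Lemma~\ref{optimal}, and \eqref{cone} shows that program $j+1$ is bounded.

Let $k$ be the least positive integer with $W_{k+1}=W_k$. Define
\[\ell=\sum_{j=0}^kh_jz_j,\qquad t_n=\exp\Big(\sum_{j=1}^ks_jh_j\Big),\qquad\pi(S)=\exp\Big(\sum_{j=1}^kc_j(S)h_j\Big),\]
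and write $u_x=L_x-\ell$ and $p'_S=t_n^{e(S)}p_S$. In the counting case $t_n=1$. For $S\in\cA$, equation \eqref{tilt} becomes
\begin{equation}\label{tilt2}
p'_S(x_S)=\frac{Q_S(x_S)}{\pi(S)}\,\ee^{-u_x(f_S)-\psi(S)},
\end{equation}
where $\psi(S)=\sum_{j=0}^kh_j\big(z_j(f_S)-s_je(S)-c_j(S)\big)$. By construction there are constants $\eta_S>0$ such that
\begin{equation}\label{psi}
\psi(S)=\begin{cases}-(\eta_S+o(1))h_j&\text{if }S\in\cA_j\setminus\cA_{j+1},\ 0\le j\le k,\\ 0&\text{if }S\in\cA_{k+1}.\end{cases}
\end{equation}

The quantity $\pi(S)$ is the size of a window. Give a nonzero $f\in\cF$ the \emph{width} $\omega(f)=h_j$ if $f\in W_j\setminus W_{j+1}$ with $j<k$, and $\omega(f)=1$ if $f\in W_k$. Call a basis of $\cF_S$ \emph{adapted} if it contains a basis of every $W_j\cap\cF_S$. Since $\ee^{h_j}=h_{j-1}$, we have
\begin{equation}\label{window}
\pi(S)=\prod_f\frac{\omega(f)}{\sqrt n},
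\end{equation}
the product being over any adapted basis of $\cF_S$. Such a basis extends to an adapted basis of $\cF=\cF_V$, by adding vectors from $W_k,W_{k-1},\dots,W_0$ in this order. The next lemma converts widths into probabilities.

\begin{lemma}\label{local}
Fix $f_1,\dots,f_r\in\cF$. For intervals $I_1,\dots,I_r$ of length at least $1$, let $\mathcal E$ be the event that $L_x(f_i)\in I_i$ for all $i$.
\begin{enumerate}
\item[(i)] Let $S\subseteq V$, possibly empty, and let the $f_i$ be linearly independent modulo $\cF_S$. If each $\sigma\in\Z_q^S$ occurs at least $n\mu_S(\sigma)/2$ times among $y^1,\dots,y^n$, then $Q(\mathcal E\mid x_S=y)\le C\prod_i(|I_i|/\sqrt n)$.
\item[(ii)] Let the $f_i$ be a basis of $\cF$. There is an $R_0$ such that for every $A$ there is a $c>0$ with $Q(\mathcal E)\ge c\prod_i(|I_i|/\sqrt n)$, provided that $n$ is large, $|I_i|\ge R_0$ and $I_i\subseteq[-A\sqrt n,A\sqrt n]$ for all $i$.
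\end{enumerate}
\end{lemma}

\begin{proof}
Consider a multinomial vector with $\Theta(n)$ trials and $d+1$ fixed positive cell probabilities. By Stirling's formula, a possible value at distance $a$ from the mean has probability at most $Cn^{-d/2}\ee^{-ca^2/n}$. The probability is $\Theta(n^{-d/2})$ if $a=O(\sqrt n)$.

As a signed measure, $L_x=N-n\mu$, where $N(\sigma)$ counts the indices $i$ with $x^i=\sigma$. So $L_x$ is a centered multinomial vector on a translate of a fixed lattice of full rank in $\cF^*$. A box with sufficiently long sides contains a number of lattice points proportional to its volume. This gives (ii).

Given $x_S=y$, the vector $N$ consists of independent multinomial vectors with $\Theta(n)$ trials, one for each labeling of $S$. Its deviation from the conditional mean lies on a translate of a fixed lattice of full rank in the annihilator of $\cF_S$. It satisfies the upper bound above with $d=D-\dim\cF_S$. The $f_i$ are independent linear forms on this annihilator, so we can complete them to a coordinate system. Summing over the lattice points in $\mathcal E$, each of the $d-r$ free coordinates contributes a factor $O(\sqrt n)$, and $f_i$ contributes $O(|I_i|)$. This gives (i).
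\end{proof}

We now construct a measure to which Lemma~\ref{spread} can be applied.

\begin{lemma}\label{lower}
There are constants $c,C$ such that, for every fixed $z\in\cF^*$ and large $n$, there is a set $\cG$ of injective maps with $Q(\cG)\ge c\pi(V)$ and the following properties. Let $\rho=Q(\,\cdot\mid\cG)$. Uniformly for $x\in\cG$ we have $u_x(g)\ge z(g)-C$ and
\[\frac{\rho_S(x_S)}{p'_S(x_S)}\le\begin{cases}C\ee^{z(f_S)}&\text{if }S\in\cA,\\ o(1)&\text{if }S\notin\cA,\ S\ne\emptyset.\end{cases}\]
\end{lemma}

\begin{proof}
Fix an adapted basis of $\cF$ and a small $\varepsilon>0$. Let $\cG$ consist of the injective maps $x$ such that $|(u_x-z)(f)|$ is at most $R_0$ for the basis vectors $f\in W_k$, and at most $\varepsilon\omega(f)$ for the other basis vectors.

Let $x\in\cG$ and $S\in\cA$. If $S\in\cA_j\setminus\cA_{j+1}$ with $j<k$, then $f_S\in W_j$, so $|(u_x-z)(f_S)|\le C\varepsilon h_j$ for large $n$, with $C$ independent of $\varepsilon$. If $S\in\cA_k$, then $|(u_x-z)(f_S)|\le C$. By \eqref{psi} we can therefore fix $\varepsilon$, independently of $z$, so that
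\begin{equation}\label{slack}
u_x(f_S)+\psi(S)\le z(f_S)+C\qquad(S\in\cA).
\end{equation}
The bound on $u_x(g)$ holds because $g\in W_k$.

Lemma~\ref{local}(ii) and \eqref{window} give $Q(\cG)\ge c\pi(V)$; the non-injective maps are negligible since $\pi(V)\ge n^{-D/2}$. On $\cG$ we have $\|L_x\|=O(\sqrt n)$, so every restriction $y$ of a map in $\cG$ to $S$ meets the condition in Lemma~\ref{local}(i). Also, on $\cG$ the value $L_x(f)$ lies in an interval of length $O(\omega(f))$ for each fixed nonzero $f\in\cF$. We apply Lemma~\ref{local}(i) to the vectors that extend an adapted basis of $\cF_S$ to one of $\cF$, and get $Q(\cG\mid x_S=y)\le C\pi(V)/\pi(S)$. Hence
\[\rho_S(y)\le CQ_S(y)/\pi(S).\]
For $S\in\cA$ the claim now follows from \eqref{tilt2} and \eqref{slack}. For other nonempty $S$ it follows from \eqref{tilt}, because $L_x(f_S)\le-cn$ on $\cG$, while $\log t_n$ and $\log\pi(S)$ are $O(\log n)$.
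\end{proof}

The converse is obtained by excluding a family of unlikely copies of tight subgraphs.

\begin{lemma}\label{upper}
There are constants $\lambda,C>0$ such that for every fixed real $K$ there is a family $\cB$ of maps, each defined on a tight set, with
\begin{equation}\label{bad}
\sum_{S\in\cA}\ \sum_{y\in\cB,\ y:S\to\Z_q^n}p'_S(y)\le C\ee^{-K}+o(1)
\end{equation}
and the following property. The set $\cU$ of maps $x:V\to\Z_q^n$ having no restriction in $\cB$ satisfies
\begin{equation}\label{rest}
\frac1{\pi(V)}\sum_{x\in\cU}Q(x)\ee^{u_x(g)}\le C\ee^{\lambda(K+|K|/2)}+o(1).
\end{equation}
In the critical case, $\cU=\emptyset$ if $-K$ is sufficiently large.
\end{lemma}

\begin{proof}
Fix a norm on $\cF$, and let $\|u\|_j$ be the norm of the restriction of $u\in\cF^*$ to $W_j$. For constants $C_1,\dots,C_{k-1}$, to be chosen one after another, put
\begin{align*}
\cX_j&=\{x:\|u_x\|_i\le C_ih_i\text{ for }1\le i\le j\}&&(0\le j<k),\\
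\cY_R&=\{x\in\cX_{k-1}:R-1\le\|u_x\|_k<R\}&&(R=1,2,\dots).
\end{align*}
Thus $\cX_0$ contains all maps. Apply Lemma~\ref{local}(i), without conditioning, to those vectors of an adapted basis of $\cF_S$ that lie in $W_1$. Comparing with \eqref{window}, we get for every $S\subseteq V$
\begin{equation}\label{proj}
Q_S(\{x_S:x\in\cX_j\})\le Ch_j^D\pi(S),\qquad Q_S(\{x_S:x\in\cY_R\})\le CR^D\pi(S).
\end{equation}
For $j=0$ the first bound holds simply because $h_0^D\pi(S)\ge1$.

Let $0\le j\le k-2$, and suppose that $C_1,\dots,C_j$ have been chosen. Let $A$ be a large constant. Put into $\cB$ every $x_S$ with $x\in\cX_j$, $S\in\cA_{j+1}$ and $u_x(f_S)>Ah_{j+1}$. For these $S$ we have $\psi(S)=O(h_{j+1})$. By \eqref{tilt2} and \eqref{proj}, these maps contribute at most $\exp((C-A)h_{j+1})=o(1)$ to \eqref{bad}. Likewise the set
\[\mathcal N_j=\{x\in\cX_j:u_x(g)<-Ah_{j+1}\}\]
contributes at most $Ch_j^{D-A}=o(1)$ to \eqref{rest}.

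Now let $x\in(\cU\cap\cX_j)\setminus\mathcal N_j$. The numbers $u_x(f_S)$ with $S\in\cA_{j+1}$ are at most $Ah_{j+1}$. By \eqref{cone}, a fixed combination of them with positive coefficients is at least $-Ah_{j+1}$. So they are all $O(h_{j+1})$. These $f_S$ span $W_{j+1}$, and hence $x\in\cX_{j+1}$ for a suitable $C_{j+1}$. By induction,
\begin{equation}\label{cover}
\cU\subseteq\mathcal N_0\cup\dots\cup\mathcal N_{k-2}\cup\cX_{k-1}.
\end{equation}

For the last scale let $K_R=K+(D+2)\log R$. For each $R\ge1$, put into $\cB$ every $x_S$ with $x\in\cY_R$, $S\in\cA_{k+1}$ and $u_x(f_S)>K_R$. Here $\psi(S)=0$. By \eqref{tilt2} and \eqref{proj}, these maps contribute at most $\sum_RC\ee^{-K}R^{-2}$, which proves \eqref{bad}.

Let $x\in\cU\cap\cY_R$. The function $a\mapsto a+|a|/2$ is increasing, so
\[u_x(f_S)\le K_R+\tfrac12|K_R|-\tfrac12|u_x(f_S)|\qquad(S\in\cA_{k+1}).\]
Sum these inequalities with the coefficients $\lambda_S^{(k)}$, and let $\lambda$ be the sum of the coefficients. The $f_S$ involved span $W_{k+1}=W_k$, so $\sum_S\lambda_S^{(k)}|u_x(f_S)|\ge c(R-1)$. Absorbing the terms in $\log R$, we obtain
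\begin{equation}\label{decay}
u_x(g)\le\lambda(K+|K|/2)+C-cR,
\end{equation}
with $c,C$ independent of $K$. Summing over $R$ by means of \eqref{proj}, and using \eqref{cover}, proves \eqref{rest}.

In the critical case $u_x(g)=0$. Then all $\mathcal N_j$ are empty, and \eqref{decay} is impossible when $-K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
The value of $\tau$ for the matrix $\theta P$ is continuous in $\theta$, nonnegative at $\theta=1$ and negative for small $\theta$. Choose $\theta$ at which it vanishes. We have $K(n,P,\theta^nt)=K(n,\theta P,t)$. So it suffices to show that in the critical case $t_n=h_0^{s_1}\cdots h_{k-1}^{s_k}$ is a threshold function.

Fix a large $K$ and recall that tight sets have $e(S)\ge1$. For $t=\ee^Kt_n$ all edge probabilities are $o(1)$. Lemma~\ref{lower} with $z=0$ gives a measure satisfying the hypothesis of Lemma~\ref{spread} with $\kappa=C\ee^{-K}$. By Chebyshev's inequality, $K(n,P,t)$ contains $G$ with probability at least $1-C\ee^{-K}$.

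For $t=\ee^{-2K}t_n$ apply Lemma~\ref{upper} with $-K$ in place of $K$. Every copy of $G$ has a restriction in $\cB$. The expected number of present members of $\cB$ is at most $\ee^{-2K}(C\ee^K+o(1))$. Since $K$ is arbitrarily large, the theorem follows by monotonicity in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
If $g=0$, then $f_V$ is constant, so $\mu=\mu^0$, $\delta_G\ge0$ and $\widehat B_G=B_G$. The claim with $b_n=B_G^n$ then follows from Theorem~\ref{conc}(i) and (ii), whose proofs do not use the present theorem.

In the counting case put $a_j=z_j(g)+c_j(V)$. Since $z_0(g)=0$, we have $b_n=\ee^{\Lambda n+\ell(g)}\pi(V)$. From \eqref{tilt} and $f_V=-\Lambda-g$ we get
\begin{equation}\label{weight}
p_V(x)=b_n\,Q(x)\,\ee^{u_x(g)}/\pi(V).
\end{equation}

Fix a large $K$. By Lemma~\ref{upper}, with probability at least $1-C\ee^{-K}-o(1)$ all copies of $G$ lie in $\cU$. By \eqref{rest} and \eqref{weight}, the expected number of copies in $\cU$ is $O(b_n)$. Markov's inequality gives the upper bound.

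For the lower bound apply Lemma~\ref{lower} with $z=Kz_*$. By Lemma~\ref{spread}, we have $Y\ge1/2$ with probability at least $1-C\ee^{-K}$. By \eqref{weight}, a copy $x\in\cG$ contributes $\rho(x)/p_V(x)\le C\ee^{-z(g)}/b_n$ to $Y$. So $Y\ge1/2$ implies $X_G\ge c\ee^{z(g)}b_n$.
\end{proof}

\section{Concentration and limit laws: proofs of Theorems~\ref{conc} and~\ref{stable}}\label{sec:conc}

The distribution $\mu^0$ is the unique maximizer of $\varphi_\nu(V)$ over all $\nu$, and the maximum is $\log B_G$. Let $\tau>0$. If $\delta_G\ge0$, then $\mu=\mu^0$ and $g=0$. If $\delta_G<0$, then $\mu\ne\mu^0$, so $\Lambda<\log B_G$ and $g\ne0$.

\begin{proof}[Proof of Theorem~\ref{conc}]
First let $\delta_G\ge0$, so that $p_V=B_G^nQ$. Under $Q$ the vector $L_x/\sqrt n$ converges to a centered Gaussian vector $\xi$ with a positive density on $\cF^*$. Put
\[\zeta=\Pp(\xi(f_S)<0\text{ for all }S\in\cA).\]
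If $\delta_G>0$, then $\cA=\emptyset$ and $\zeta=1$. If $\delta_G=0$, then $\cA\ne\emptyset$. In that case the existence of $z_*$ shows that $f_S\ne0$ for $S\in\cA$ and that $0<\zeta\le1/2$.

Let $\cG_\pm$ be the set of injective maps with $L_x(f_S)\le\pm n^{1/4}$ for all nonempty $S$. Both $Q(\cG_+)$ and $Q(\cG_-)$ tend to $\zeta$. By \eqref{first}, a.a.s.\ all copies of $G$ lie in $\cG_+$. The expected number of copies in $\cG_+\setminus\cG_-$ is $o(B_G^n)$. By \eqref{tilt}, Lemma~\ref{spread} applies to $\rho=Q(\,\cdot\mid\cG_-)$ with $\kappa=o(1)$. Here $Y$ is the number of copies in $\cG_-$ divided by $B_G^nQ(\cG_-)$. This proves (i) and (ii).

Now let $\delta_G<0$. We have seen that $\widehat B_G=\ee^\Lambda<B_G$. Given $\varepsilon>0$, apply Lemma~\ref{upper} with $K$ so negative that, for large $n$, the expected number of copies in $\cU$ is at most $\varepsilon b_n/2$. The event that $\cU$ contains at most $\varepsilon b_n$ copies has probability at least $1/2$. The event that no member of $\cB$ is present has probability bounded away from zero, by \eqref{harris} and \eqref{bad}. Both events are decreasing, so
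\[\liminf_{n\to\infty}\Pp(X_G\le\varepsilon b_n)>0\qquad\text{for every }\varepsilon>0.\]
If $X_G/x_n\to1$ in probability, this forces $x_n=o(b_n)$, contradicting Theorem~\ref{count}.
\end{proof}

We need two classical results for the limit law. The first is Stone's local limit theorem \cite{Sto}. Let $\Sigma_n$ be a sum of $n$ independent copies of a centered random variable of finite variance that is not supported on an arithmetic progression. Then there is a $c_*>0$ such that $\sqrt n\,\Pp(\Sigma_n\in a_n+I)\to c_*|I|$ for every bounded interval $I$ and every sequence $a_n=o(\sqrt n)$.

The second is the Chen--Stein bound of \cite{AGG}. Suppose that each member of a finite family of indicators $I_a$ is independent of the collection of those outside a neighborhood $N_a\ni a$. Then the total variation distance from independent Poisson variables with the same means is at most a constant times
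\[\sum_a\sum_{b\in N_a}\E(I_a)\E(I_b)+\sum_a\sum_{b\in N_a\setminus\{a\}}\E(I_aI_b).\]

\begin{proof}[Proof of Theorem~\ref{stable}]
By Lemma~\ref{optimal} we have $g=\lambda f_S$ for some $\lambda>0$. Also $S\ne V$, since $\Lambda\ge\tau>0$. Put $b_n=\ee^{\Lambda n}n^{-(1+\lambda)/2}$ and $u(y)=L_y(f_S)+\frac12\log n$. For $x_S=y$, equation \eqref{tilt} gives
\begin{equation}\label{two}
p_S(y)=\sqrt n\,Q_S(y)\,\ee^{-u(y)},\qquad p_V(x)=b_n\sqrt n\,Q(x)\,\ee^{\lambda u(y)}.
\end{equation}
Call $y:S\to\Z_q^n$ \emph{typical} if it is injective and each labeling $\sigma$ occurs $n\mu_S(\sigma)\pm n^{2/3}$ times among the $y^i$. Call $x:V\to\Z_q^n$ \emph{regular} if it is injective and $L_x(f_T)\le-n\varphi_\mu(T)/2$ for all $T\supsetneq S$. By Hoeffding's inequality, each property fails with $Q$-probability $o(1/n)$. Fix $K>0$, and let $\cT$ be the set of typical $y$ with $|u(y)|\le K$.

\emph{Step 1: copies of $G[S]$.} Let $\Gamma$ be the group of automorphisms of $G[S]$ that preserve $\mu_S$. It acts freely on $\cT$, and it preserves both $u$ and presence. By \eqref{two} and the local limit theorem, the expected number of present orbits with $u$ in an interval $I\subseteq[-K,K]$ tends to $c_*|\Gamma|^{-1}\int_I\ee^{-u}du$.

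Condition on a given $y\in\cT$ being present. We claim that the expected number of present $y'\in\cT$ in other orbits that share an edge with $y$ is $o(1)$, uniformly in $y$. Let $T=\{v:y'(v)\in y(S)\}$. There are boundedly many choices of $T$ and $y'_T$. If $T\ne S$, then $T$ is not tight, and by \eqref{two} each choice contributes at most
\[\sqrt n\,\ee^KQ_T(y'_T)/p_T(y'_T)=\sqrt n\,\ee^{K+L_{y'}(f_T)}\le\ee^{-cn}.\]
If $T=S$, then $y'=y\circ\iota$ for a permutation $\iota$ of $S$. Both maps are typical, so for large $n$ the permutation preserves $\mu_S$. As $\iota\notin\Gamma$, it is not an automorphism. Hence $y'$ needs an edge that $y$ does not use, and this edge has probability $o(1)$. The claim follows.

The unconditional probabilities are no larger than the conditional ones, and $p_S(y)=o(1)$. So the Chen--Stein bound is $o(1)$. The values of $u$ on the present orbits therefore converge to the points in $[-K,K]$ of a Poisson process $(U_i)$ on $\mathbb R$ with intensity $c_*|\Gamma|^{-1}\ee^{-u}du$.

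\emph{Step 2: extensions.} Uniformly for $y\in\cT$ we have $Q(x\text{ regular}\mid x_S=y)=1-o(1)$. Indeed, $\mu$ is positive, and the conditional mean of $L_x(f_T)$ is $-n\varphi_\mu(T)+O(n^{2/3})$. Let $\rho$ be $Q$ conditioned on $x$ being a regular extension of $y$. For $T\supsetneq S$ and $x$ in its support,
\[\rho_T(x_T)\,p_S(y)/p_T(x_T)\le2\ee^{L_x(f_T)-L_y(f_S)}\le\ee^{-cn}.\]
By \eqref{two} we have $p_V(x)/p_S(y)=Q(x\mid x_S=y)\,b_n\ee^{(1+\lambda)u(y)}$. Lemma~\ref{spread} with $U=S$ now shows that, given that $y$ is present, with probability $1-o(1)$ it extends to
\[(1+o(1))\,b_n\ee^{(1+\lambda)u(y)}\]
regular copies of $G$. The expected number of present $y\in\cT$ is bounded, so a.a.s.\ this holds for all of them.

\emph{Step 3: the other copies.} By Lemma~\ref{local}(i), $u(y)$ lies in any given unit interval with $Q$-probability $O(n^{-1/2})$. By \eqref{two}, the probability that some $y$ with $u(y)>K$ is present is therefore at most $C\ee^{-K}$. Likewise the expected number of copies $x$ with $u(x_S)<-K$ is at most $C\ee^{-\lambda K}b_n$. The copies with $|u(x_S)|\le K$ for which $x$ is not regular or $x_S$ is not typical have expected number $o(b_n)$.

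Letting $K\to\infty$, we conclude that $X_G/b_n$ converges in distribution to $\sum_i|\Gamma|\ee^{(1+\lambda)U_i}$. The summands form a Poisson process on $(0,\infty)$ in which the expected number of points above $a$ is proportional to $a^{-1/(1+\lambda)}$. Their sum is positive stable of index $1/(1+\lambda)$.
\end{proof}

\section{Examples: proofs of Corollary~\ref{trans} and Theorem~\ref{books}}

\begin{proof}[Proof of Corollary~\ref{trans}]
The first statement follows from $\E(X_G)\le B_G^n$. Let $B_G>1$ and suppose that $\delta_G\le0$. By submodularity, the subsets of $V$ minimizing $\varphi_{\mu^0}$ are closed under unions. The largest of them, $U$, is nonempty and invariant under all automorphisms of $G$, and $\varphi_{\mu^0}(U)\le0$. It spans an edge, since otherwise $\varphi_{\mu^0}(U)=H(\mu^0_U)>0$. Either kind of transitivity now gives $U=V$, contradicting $\varphi_{\mu^0}(V)=\log B_G>0$. Hence $\tau\ge\delta_G>0$, and Theorem~\ref{conc}(i) applies.
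\end{proof}

\begin{proof}[Proof of Theorem~\ref{books}]
Let $S$ be the common edge of the triangles in $G_d$, and call the other vertices \emph{tips}. With $M=P^2$ we have $\Phi(r)=\sum_{i,j}P_{i,j}M_{i,j}^r$. Weight $1$ on $S$ and weight $r/d$ on the tips give
\begin{equation}\label{bookweight}
B_{G_d}(m)=\Phi(r)\qquad(0\le r\le d).
\end{equation}
In particular, the book with $j$ triangles has base value $\Phi(j)$.

(i) For $\alpha=\gamma=0.3$ and $\beta=0.9915$ we have
\[\Phi(5)=1.0014\ldots,\qquad\Phi(5.5)=0.9982\ldots,\qquad\Phi(6)=1.0039\ldots\]
Thus $B_{G_6}^*<1$, and a.a.s.\ $X_{G_6}=0$. Since $\Phi$ is convex, $\Phi(j)>1$ for $j=0,\dots,6$. A nonempty induced subgraph of $G_6$ that does not contain $S$ is edgeless or a star, so its base value is $2^j$ or $2(\alpha+\beta)^j$ for some $j\geq1$, which exceeds $1$. Deleting edges only increases the base value. These finitely many strict inequalities persist under small changes of $\alpha,\beta,\gamma$.

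(ii) Let $\chi=\log\Phi$, which is strictly convex. For $r>0$ define a distribution $\nu^r$ as follows. The set $S$ receives the labels $(i,j)$ with probability $P_{i,j}M_{i,j}^r/\Phi(r)$. Given these, each tip independently receives the label $l$ with probability $P_{i,l}P_{l,j}/M_{i,j}$. Regard $f=\log M_{i,j}$ as a function of the labeling; its mean is $\chi'(r)$. If $T$ consists of $S$ and $a$ tips, then for the distribution $\nu^r$ we have
\begin{equation}\label{bookphi}
f_T=(r-a)f-\chi(r),\qquad\varphi_{\nu^r}(T)=\chi(r)+(a-r)\chi'(r).
\end{equation}
If $\chi'(r)\ge0$, then all other nonempty sets $T$ have $\varphi_{\nu^r}(T)>0$. This is clear if $T$ spans no edge. If $T$ consists of one vertex $v\in S$ and $a$ tips, then submodularity gives $\varphi_{\nu^r}(T)\ge\varphi_{\nu^r}(\{v\})+a\chi'(r)>0$.

For the given parameters, $\Phi(r)=0.9\cdot1.17^r+1.2\cdot0.66^r+0.2\cdot0.4^r$. Rounded to four decimals,
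\[\begin{array}{c|ccc}r&6&7&8\\\hline\chi(r)&0.8791&1.0177&1.1643\\\chi'(r)&0.1331&0.1433&0.1492\end{array}\]
The functions $2\chi(r)-(1+2r)\chi'(r)$ and $\chi(r)-r\chi'(r)$ are strictly decreasing for $r>0$. By the table they vanish at points $r_0\in(6,7)$ and $r_1\in(7,8)$, respectively.

We first consider the number of copies. By \eqref{bookphi}, the distribution $\nu^7$ shows that $\tau>0$. The distribution $\nu^{r_1}$ is feasible, with $\varphi_{\nu^{r_1}}(V)=(d/r_1)\chi(r_1)$. Weight $d/r_1$ on $S$ and weight $1$ on the tips give $B_{G_d}(m)=\Phi(r_1)^{d/r_1}$. By Lemma~\ref{dual}, it follows that $\nu^{r_1}$ is optimal and $\widehat B_{G_d}=\Phi(r_1)^{d/r_1}$. The only tight set is $S$, and \eqref{bookphi} gives $g=(d/r_1-1)f_S\ne0$. The three values of $f_S$ do not lie in an arithmetic progression, because
\[\frac{\log(1.17/0.66)}{\log(0.66/0.4)}=\frac{\log(39/22)}{\log(33/20)}\]
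is irrational. Theorem~\ref{stable} applies, and its proof gives $1+\lambda=d/r_1$.

For the threshold function let $\theta=\Phi(r_0)^{-1/(1+2r_0)}$, and replace $P$ by $\theta P$. This adds $(1+2r)\log\theta$ to $\chi(r)$, so that now $\chi(r_0)=\chi'(r_0)=0$. Thus $\nu^{r_0}$ is feasible. By \eqref{bookweight} and Lemma~\ref{variational}(i), every distribution $\nu$ satisfies
\[(1-r_0/d)\varphi_\nu(S)+(r_0/d)\varphi_\nu(V)\le0.\]
Hence $\tau=0$ and $\nu^{r_0}$ is optimal. The tight sets are the supersets of $S$, and their functions $f_T$ span the line through $f\in\cF_S$. As long as all of them take part, the constraints \eqref{LP} for $j=0,1$ read
\[(r_0-a)z(f)-(1+2a)s\le-j\qquad(a=0,\dots,d).\]
The left side is affine in $a$. Evaluating it at $a=r_0\in(0,d)$ gives $s\ge j/(1+2r_0)$, and equality forces equality in every constraint. Equality is attained with $z(f)=-2s$. Therefore $\cA_2=\cA_1=\cA$, $k=1$ and $s_1=1/(1+2r_0)$. The threshold function is $\theta^nh_0^{s_1}$, as claimed.
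\end{proof}

\end{document}
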